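\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\srf}{singular Riemannian foliation}
\newcommand{\In}{\subset}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Smooth approximation of foliated maps]{Smooth approximation of maps between singular Riemannian foliations, with applications}
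\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every continuous foliated map between singular Riemannian foliations of complete manifolds can be deformed, by an arbitrarily small foliated homotopy, to a smooth one. As a consequence, the basic cohomology and the spectral sequence of such a foliation, from its second page on, are invariants of the foliated homotopy type. This solves a problem of \'Alvarez L\'opez and Masa.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{\srf} is a singular foliation of a Riemannian manifold such that a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. Examples include regular Riemannian foliations, isoparametric foliations, and the orbits of a connected Lie group of isometries, which need not be closed. A continuous map between foliated manifolds is called \emph{foliated} if it sends each leaf into a leaf. A \emph{foliated homotopy} is a homotopy through foliated maps.

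The standard cohomological invariants of a foliation are its basic cohomology and, more generally, its spectral sequence. Both are defined with differential forms, so a priori they are functorial only for smooth maps. For regular Riemannian foliations of complete manifolds more is true. El Kacimi-Alaoui and Nicolau \cite{EN} proved that the basic cohomology is invariant under foliated homeomorphisms. \'Alvarez L\'opez and Masa \cite{AM} showed that continuous foliated maps can be approximated by smooth ones, and deduced the foliated homotopy invariance of the spectral sequence. In the singular case, Wolak \cite{Wolak} obtained the invariance of basic cohomology under foliated homeomorphisms of compact manifolds. Such homeomorphisms preserve the dimensions of the leaves, while foliated maps and homotopy equivalences do not.

In \cite[Problem 31.14]{AM}, \'Alvarez L\'opez and Masa ask whether their approximation and invariance results extend to \srf s. We show that both do, with no assumption on the leaves or on their closures. A set is \emph{saturated} if it is a union of leaves, and a function is \emph{basic} if it is constant on leaves.

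\begin{maintheorem}[Approximation Theorem]
\label{MT:approx}
Let $(M,\F)$ and $(N,\G)$ be \srf s of complete manifolds. Let $U\In M$ be open and saturated, $f:U\to N$ a foliated map, and $\epsilon:U\to(0,\infty)$ a continuous basic function. Then there is a foliated homotopy $f_t:U\to N$ such that $f_0=f$, the map $f_1$ is smooth, and
\[
d(f_t(x),f(x))<\epsilon(x)\qquad\text{for all } x\in U,\ t\in[0,1].
\]
If $f$ is smooth on a saturated open neighbourhood of a closed saturated subset $A$ of $U$, the homotopy can be chosen stationary near $A$.
\end{maintheorem}

The requirement that $\epsilon$ be basic cannot be dropped (Example \ref{Ex:basic}). When the leaf closures of $\F$ are compact it is no restriction. Theorem \ref{MT:approx} does not reduce to equivariant approximation \cite[Chapter VI]{Bredon} even for the orbits of compact groups, because a foliated map need not be equivariant.

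In the regular case, approximation is derived in \cite{AM} from a regularity theorem: transversally to the leaves, a foliated map is smooth along each leaf closure, and these derivatives vary continuously from one closure to another. It is suggested there that the singular case should follow from a singular version of this theorem. However, near a singular leaf of the target the derivatives in question can be unbounded (Example \ref{Ex:unbounded}). Our proof uses the regularity theorem on only one leaf closure at a time. Near such a closure, we first push the map into a single leaf closure of the target. For this we use the tubes of constant radius and the linearized vector fields of Mendes and Radeschi \cite{MR}. The local corrections are then assembled by induction on dimension in the space of leaf closures.

The homotopy we construct preserves partial smoothness as well, and this gives a result with parameters. Let $\Fol^0(M,N)$ be the space of foliated maps with the compact-open topology. Let $\Fol^\infty(M,N)$ be the space of smooth foliated maps with the topology of $C^\infty$ convergence on compact sets.

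\begin{maintheorem}
\label{MT:spaces}
For \srf s $(M,\F)$ and $(N,\G)$ of complete manifolds, the inclusion $\Fol^\infty(M,N)\to\Fol^0(M,N)$ is a weak homotopy equivalence.
\end{maintheorem}

Finally, let $E_r^{p,q}(\F)$ be the spectral sequence of $\F$, see subsection \ref{SS:spectral}. It converges to the de Rham cohomology of $M$, and $E_2^{*,0}(\F)$ is the basic cohomology.

\begin{maintheorem}[Homotopy invariance]
\label{MT:invariance}
A foliated map $f:(M,\F)\to(N,\G)$ between \srf s of complete manifolds induces homomorphisms of differential bigraded algebras
\[
f^*:E_r(\G)\to E_r(\F),\qquad r\geq2 .
\]
They are functorial, they depend only on the foliated homotopy class of $f$, and they agree with the usual pull-back when $f$ is smooth. In particular, the basic cohomology algebra and all $E_r$ with $r\geq 2$ are foliated homotopy invariants. The same holds for compactly supported forms, proper maps and proper homotopies.
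\end{maintheorem}

Section \ref{S:preliminaries} recalls the facts we need about leaf closures and their tubes. Section \ref{S:closure} deals with maps into a single leaf closure. In section \ref{S:approx} we prove Theorem \ref{MT:approx} and give the two examples. Theorems \ref{MT:spaces} and \ref{MT:invariance} are proved in section \ref{S:invariance}.

\section{Preliminaries}
\label{S:preliminaries}

Manifolds are second countable, complete manifolds and leaves are connected, and smooth means $C^\infty$. A map is \emph{smooth at} a point if it is smooth on a neighbourhood of that point. Vectors tangent to the leaves are called \emph{vertical}, and vectors orthogonal to them \emph{horizontal}. By definition of a singular foliation, the smooth vertical vector fields span the tangent spaces of all leaves. We write $B(S,r)$ for the open $r$-neighbourhood of a point or a set $S$.

Leaves are weakly embedded \cite{Stefan}. That is, a continuous (respectively smooth) map from a manifold whose image lies in a leaf is continuous (respectively smooth) as a map into that leaf. In particular, a path in a leaf of a regular foliation stays locally in a plaque.

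Throughout this section $(M,\F)$ is a \srf\ of a complete manifold.

\begin{theorem}[Leaf closures, {\cite[Chapter 6]{Molino}, \cite{AR}}]
\label{T:closures}
The closures of the leaves of $\F$ are closed embedded submanifolds, and they are the leaves of a \srf\ $\overline{\F}$. Each closure is saturated for $\F$. With the induced metric, $\F$ restricts on it to a regular Riemannian foliation all of whose leaves are dense.
\end{theorem}

Let $X=M/\overline\F$ be the space of leaf closures, with the metric given by the distance between closures, and let $\pi:M\to X$ be the projection. The closures are equidistant, so $\pi$ maps balls onto balls of the same radius. Hence closed balls in $X$ are compact. Since a leaf is dense in its closure, for a leaf closure $C$ and a point $c\in C$ we have:
\begin{equation}
\label{E:meets}
\text{every leaf of $\F$ in $B(C,\rho)$ meets $B(c,\rho)$.}
\end{equation}
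A saturated set which is open or closed is a union of leaf closures, and continuous basic functions descend to continuous functions on $X$. We say that something holds \emph{over} a set $V\In X$ if it holds on $\pi^{-1}(V)$.

The next statement is proved in \cite[Section 3.2]{MR} for any closed leaf. We apply it to $\overline\F$.

\begin{proposition}[Tubes]
\label{P:tube}
For every leaf closure $C$ there is $r_C>0$ such that the normal exponential map is a diffeomorphism from $\{\xi\in\nu C : \|\xi\|<r_C\}$ onto $B(C,r_C)$.
\end{proposition}

In particular $d(\cdot,C)^2$ is a smooth basic function on $B(C,r_C)$. As in \cite{MR}, this yields cut-off functions. If $B\In V\In X$, with $B$ compact and $V$ open, there is a smooth basic function $M\to[0,1]$ which equals $1$ over a neighbourhood of $B$ and is supported over a compact subset of $V$.

\begin{lemma}[Sliding]
\label{L:sliding}
Let $x,x'$ lie in a leaf $L$, and let $v\in\nu_xL$. Then there is $v'\in\nu_{x'}L$ with $\|v'\|=\|v\|$ such that $\exp(tv)$ and $\exp(tv')$ lie in the same leaf for every $t\in\R$.
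\end{lemma}
\begin{proof}
This is shown in \cite[Section 3.2]{MR} for closed leaves, and the argument is local along $L$. Indeed, the conclusion is transitive in $(x,x')$, so we may assume that $x$ and $x'$ are joined by an integral curve of a vertical vector field, inside a small embedded plaque $P\In L$. The flow of the linearization of this field along $P$ gives a linear isometry $\nu_xL\to\nu_{x'}L$. If $v'$ is the image of $v$, then $\exp(tv)$ and $\exp(tv')$ lie in the same leaf for all small $t$. By equifocality \cite[Proposition 4.3]{LT}, two horizontal geodesics with this property have it for all $t$.
\end{proof}

For a leaf closure $C$ and $\lambda\in[0,1]$, define the \emph{homothety} $h_\lambda$ of $B(C,r_C)$ by $h_\lambda(\exp\xi)=\exp(\lambda\xi)$ for $\xi\in\nu C$. The map $(\lambda,x)\mapsto h_\lambda(x)$ is smooth, $h_0$ is the projection onto $C$, and $d(h_\lambda(x),x)\leq d(x,C)$. The following version of Molino's Homothetic Transformation Lemma is known, compare \cite{AR}. We include a proof because we need it on the whole tube, and also for $\lambda=0$.

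\begin{lemma}
\label{L:homothety}
For every $\lambda\in[0,1]$, the map $h_\lambda$ is foliated with respect to $\F$.
\end{lemma}
\begin{proof}
Let $x,x'\in B(C,r_C)$ lie in the same leaf. Let $t\mapsto\exp_x(tv)$, $t\in[0,1]$, be the shortest geodesic from $x$ to $C$. It is orthogonal to the saturated submanifold $C$, hence horizontal. Take $v'$ as in Lemma \ref{L:sliding}. Then $\exp(v')\in C$ and $\|v'\|=d(x,C)=d(x',C)$. So $t\mapsto\exp(tv')$ is the shortest geodesic from $x'$ to $C$. Therefore $h_\lambda(x)=\exp((1-\lambda)v)$ and $h_\lambda(x')=\exp((1-\lambda)v')$ lie in the same leaf.
\end{proof}

A regular foliation $(K,\G)$ is locally given by the fibers of submersions $p$ onto local transversals, which we call \emph{distinguished}. A continuous map $u$ from a manifold to $K$ is \emph{transversely smooth} if $p\circ u$ is smooth, wherever it is defined, for every distinguished $p$.

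The main theorem of \cite{AM} says, among other things, that the maps in a morphism of complete Riemannian pseudogroups are smooth along the orbit closures. We only need the case in which the source has a single orbit closure.

\begin{theorem}[\'Alvarez L\'opez--Masa]
\label{T:AM}
Let $C$ and $K$ be complete manifolds with regular Riemannian foliations, and suppose that the leaves of $C$ are dense. Then every foliated map $C\to K$ is transversely smooth.
\end{theorem}

All our homotopies will be of the following kind.

\begin{definition}
\label{D:tame}
A homotopy $f_t$ of a continuous map $f=f_0$ between manifolds is \emph{tame} if, for every point $x_0$, the interval $[0,1]$ is a finite union of closed intervals $I$ with the following property. There is a smooth map $\Phi$, defined near $I\times\{x_0\}\times\{f(x_0)\}$, such that
\[
f_t(x)=\Phi(t,x,f(x))\qquad\text{for all $t\in I$ and all $x$ near $x_0$.}
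\]
\end{definition}

A concatenation of tame homotopies is tame. If $f_t$ is tame, then $f_1$ is smooth at every point at which $f$ is smooth.

\section{Maps into a leaf closure}
\label{S:closure}

In this section $(K,\G)$ is a regular Riemannian foliation of a complete manifold, with dense leaves and of codimension $q$. Later $K$ will be a leaf closure in the target. In subsection \ref{SS:log} we show that a foliated map from a thin tube into $K$ becomes transversely smooth after a small horizontal displacement. In subsection \ref{SS:leafwise} we smooth the map along the leaves. Neither $K$ nor the tube is assumed to be bounded, and the map need not be uniformly continuous.

\subsection{Transverse logarithms}
\label{SS:log}

Let $\tau:H\to K$ be the bundle of horizontal vectors, and put $H^r=\{v\in H:\|v\|<r\}$. Every distinguished submersion $p$ is Riemannian for a suitable metric on its transversal $T$. The maps $dp:H\to TT$, defined over the domains of the maps $p$, are the distinguished submersions of a foliation $\G^H$ of $H$. Moving along a leaf of $\G^H$ is parallel transport for the Bott connection. Thus the leaves of $\G^H$ cover those of $\G$, the norm is constant on them, and multiplication by a scalar is a foliated map of $(H,\G^H)$.

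Let $e:H\to K$ be the restriction of the exponential map of $K$. The geodesic spray is tangent to $H$, and $dp$ maps it to the geodesic spray of $T$. So the geodesic flow preserves $\G^H$, and $e:(H,\G^H)\to(K,\G)$ is foliated.

\begin{lemma}
\label{L:radius}
There is $r>0$ such that the restriction of $e$ to every fiber of $H^r$ is transverse to $\G$.
\end{lemma}
\begin{proof}
Transversality at $v\in H$ means that $(d\tau,de)$ induces an isomorphism of normal spaces
\[
\nu_v\G^H\to\nu_{\tau(v)}\G\oplus\nu_{e(v)}\G .
\]
Smooth foliated maps intertwine the Bott connections. Hence this condition holds either at all points of a leaf of $\G^H$ or at none. It is an open condition and holds on the zero section. So, for some $r>0$, it holds on the part of $H^r$ over some non-empty open subset of $K$. Since the leaves of $\G$ are dense, every leaf of $\G^H$ in $H^r$ meets this part.
\end{proof}

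Fix such an $r$. The pull-back $\E=e^*\G$ is a foliation of $H^r$ of codimension $q$, transverse to the fibers. It is a realization of Haefliger's foliated normal microbundle \cite{Haefliger}. Each leaf of $\G^H$ in $H^r$ lies in a leaf of $\E$. Each point of $H^r$ has a neighbourhood $\Omega$, called a \emph{box}, such that
\[
(\tau,p\circ e):\Omega\to O\times T
\]
is a diffeomorphism. Here $p$ is distinguished, $O\In K$ is open and connected, and $T$ is open in the transversal of $p$. The plaques of $\E$ correspond to the sets $O\times\{\sigma\}$.

\begin{definition}
A \emph{logarithm} of a continuous path $\gamma:[0,1]\to K$ is a continuous path $v:[0,1]\to H^r$ which lies in one leaf of $\E$ and satisfies $\tau\circ v=\gamma$ and $v(0)=0$.
\end{definition}

A path has at most one logarithm, because $\tau$ is injective on plaques of $\E$. Paths of small diameter have small logarithms:

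\begin{lemma}
\label{L:small}
For every $y\in K$ and $0<\eta\leq r$ there is an open neighbourhood $O_\eta$ of $y$ such that every path in $O_\eta$ has a logarithm contained in $H^\eta$.
\end{lemma}
\begin{proof}
Take a box $\Omega\In H^\eta$ around $0_y$, and let $O_\eta=\{z\in K: 0_z\in\Omega\}$. For a path $\gamma$ in $O_\eta$, the logarithm is $t\mapsto(\gamma(t),p(\gamma(0)))$ in the coordinates of the box.
\end{proof}

Now let $(M,\F)$ be a \srf\ of a complete manifold. Let $C$ be a leaf closure with homotheties $h_t$, and let $W=B(C,\rho)$ with $\rho\leq r_C$.

\begin{proposition}[Horizontal correction]
\label{P:horizontal}
Let $u:W\to K$ be foliated, and let $O_\eta$ be as in Lemma \ref{L:small}. Suppose that every leaf in $W$ contains a point $x$ for which the path $\gamma_x(t)=u(h_t(x))$, $t\in[0,1]$, lies in $O_\eta$. Then there is a foliated map $v:(W,\F)\to(H^\eta,\G^H)$ such that $\tau\circ v=u$ and $e\circ v$ is transversely smooth.
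\end{proposition}
\begin{proof}
We first show that $\gamma_x$ has a logarithm $v_x$ in $H^\eta$ for \emph{every} $x\in W$. Let $x(s)$, $s\in[0,1]$, be a path in a leaf, and suppose that $\gamma_{x(0)}$ has such a logarithm. Put $\Gamma(s,t)=\gamma_{x(s)}(t)$. By Lemma \ref{L:homothety}, each path $\Gamma(\cdot,t)$ lies in a leaf of $\G$. Let $w(\cdot,t)$ be its lift to a leaf of $\G^H$ with $w(0,t)=v_{x(0)}(t)$.

The map $w$ is continuous. To see this, divide $[0,1]^2$ by a grid into rectangles, each mapped by $\Gamma$ into the domain of a distinguished submersion $p$. On such a rectangle, $w(s,t)$ is the horizontal vector at $\Gamma(s,t)$ whose image under $dp$ is independent of $s$. So continuity passes from the left side of the rectangle to the whole rectangle.

Furthermore $w(s,0)=0$ and $\|w(s,t)\|=\|w(0,t)\|<\eta$. Since leaves of $\G^H$ lie in leaves of $\E$, the whole image of $w$ lies in the leaf of $\E$ containing $v_{x(0)}$. Hence $w(s,\cdot)$ is the logarithm of $\gamma_{x(s)}$.

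By the hypothesis and Lemma \ref{L:small}, it follows that $v_x$ exists and lies in $H^\eta$ for all $x\in W$. Define $v(x)=v_x(1)$. Then $\tau\circ v=u$, and the argument just given shows that $v$ sends leaves of $\F$ into leaves of $\G^H$.

It remains to prove that $v$ is continuous and that $e\circ v$ is transversely smooth. Fix $x_0\in W$. Choose a subdivision $0=t_0<\dots<t_m=1$ and boxes $\Omega_j\simeq O_j\times T_j$, with distinguished submersions $p_j$, such that $v_{x_0}([t_{j-1},t_j])\In\Omega_j$. For $0<j<m$ there is a local diffeomorphism $\psi_j$ with $p_{j+1}\circ e=\psi_j\circ p_j\circ e$ near $v_{x_0}(t_j)$. For $x$ near $x_0$ set
\[
\sigma_1(x)=p_1\bigl(u(h_0(x))\bigr),\qquad \sigma_{j+1}(x)=\psi_j(\sigma_j(x)).
\]
The map $h_0:W\to C$ is smooth, and $u|_C$ is transversely smooth by Theorems \ref{T:closures} and \ref{T:AM}. So all the $\sigma_j$ are smooth.

For $x$ close to $x_0$, the paths $t\mapsto(\gamma_x(t),\sigma_j(x))\in\Omega_j$, $t\in[t_{j-1},t_j]$, are defined and fit together to a logarithm of $\gamma_x$. By uniqueness, this logarithm is $v_x$. In the coordinates of $\Omega_m$ we therefore have
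\begin{equation}
\label{E:v}
v(x)=(u(x),\sigma_m(x)),\qquad\text{with $\sigma_m$ smooth.}
\end{equation}
Thus $v$ is continuous near $x_0$, and $p_m\circ e\circ v=\sigma_m$ is smooth.
\end{proof}

\subsection{Smoothing along the leaves}
\label{SS:leafwise}

The next lemma is the usual chart by chart smoothing argument \cite[Chapter 2]{Hirsch}, applied only to the coordinates along the leaves.

\begin{lemma}
\label{L:leafwise}
Let $S$ be a manifold, $A\In S$ a closed set, and $g:S\to K$ a transversely smooth map. Given $\eta>0$ and a neighbourhood of $A$, there is a tame homotopy $g_t$ of $g$, stationary outside this neighbourhood, such that:
\begin{enumerate}[a)]
\item $g_t(x)$ lies in the leaf of $g(x)$ and $d(g_t(x),g(x))<\eta$, for all $t$ and $x$.
\item $g_1$ is smooth at all points of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose smooth functions $\theta_i:S\to[0,1]$, $i=1,2,\dots$, such that the interiors of the sets $\{\theta_i=1\}$ cover $A$. We take their supports to be compact, to form a locally finite family, and to lie in the given neighbourhood. We also arrange that $g(\supp\theta_i)$ lies in a foliation chart $O_i\simeq\R^a\times\R^q$, with plaques $\R^a\times\{\sigma\}$.

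We modify the map successively. At the $i$-th step, write the current map near $\supp\theta_i$ as $(g',g'')$ in the chart $O_i$. Choose a smooth $\R^a$-valued map $\tilde g$ close to $g'$, and use the homotopy
\[
\bigl((1-t\theta_i)g'+t\theta_i\tilde g,\ g''\bigr).
\]
This homotopy is tame and moves points inside plaques. It therefore preserves transverse smoothness. Its end is smooth on the interior of $\{\theta_i=1\}$.

Only finitely many supports meet $\supp\theta_i$. So we can take $\tilde g$ so close to $g'$ that points move by less than $2^{-i}\eta$ and that every $\supp\theta_j$ is still mapped into $O_j$. Perform the $i$-th step during the time interval $[1-2^{1-i},1-2^{-i}]$. Near any point only finitely many steps are non-trivial, so the result is a tame homotopy with the required properties.
\end{proof}

\section{The Approximation Theorem}
\label{S:approx}

This section contains the proof of Theorem \ref{MT:approx}. In subsection \ref{SS:local} we smooth a map near one leaf closure. The neighbourhood on which this is possible can be kept fixed when the map is slightly perturbed. This stability is what allows the induction in subsection \ref{SS:induction}. Subsection \ref{SS:examples} contains the examples mentioned in the introduction.

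Fix $(M,\F)$, $(N,\G)$ and $U$ as in Theorem \ref{MT:approx}, and let $Y=\pi(U)$, an open subset of $X$. By an \emph{$\epsilon$-deformation} of a foliated map $f:U\to N$ we mean a tame foliated homotopy $f_t$ of $f$ with $d(f_t,f)<\epsilon$ everywhere. Its \emph{end} is $f_1$. It is \emph{supported over} $S\In Y$ if it is stationary over $Y\setminus S$.

\subsection{Smoothing near a leaf closure}
\label{SS:local}

\begin{lemma}
\label{L:local}
Let $f:U\to N$ be foliated, let $z\in Y$, and let $\epsilon>0$ be a constant. There is $\delta>0$ such that every sufficiently small ball $D=B(z,\rho)$ has the following property.

Let $g:U\to N$ be foliated, with $d(g,f)<\delta$ over $D$. Let $B\In V\In D$, with $B$ compact and $V$ open. Then $g$ has an $\epsilon$-deformation, supported over a compact subset of $V$, whose end is smooth over a neighbourhood of $B$.
\end{lemma}
\begin{proof}
Let $C=\pi^{-1}(z)$, with homotheties $h_\lambda$. Choose $c\in C$ and put $y=f(c)$. Let $K\In N$ be the leaf closure through $y$, with homotheties $k_\lambda$ defined on $B(K,r_K)$. By Theorem \ref{T:closures}, the results of section \ref{S:closure} apply to $K$ with its induced metric. Distances in $N$ are at most the intrinsic distances in $K$.

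Let $\eta=\min\{\epsilon/3,r_K,r\}$, where $r$ is given by Lemma \ref{L:radius}. Let $O_\eta\In K$ be the neighbourhood of $y$ given by Lemma \ref{L:small}. Choose $\delta>0$ with
\[
2\delta<\eta\qquad\text{and}\qquad k_0(B(y,2\delta))\In O_\eta .
\]
Let $\rho\leq r_C$ be any number so small that $B(C,2\rho)\In U$ and $f(B(c,2\rho))\In B(y,\delta)$. Put $W=B(C,\rho)=\pi^{-1}(D)$.

For $g$ as in the statement we have $g(W\cap B(c,2\rho))\In B(y,2\delta)$. The function $d(g(\cdot),K)$ is basic, so \eqref{E:meets} gives
\begin{equation}
\label{E:near}
d(g(x),K)<2\delta<\eta\qquad\text{for all }x\in W.
\end{equation}
Hence $u=k_0\circ g:W\to K$ is defined, and it is foliated by Lemma \ref{L:homothety}. If $x\in B(c,\rho)$, then $h_t(x)\in W\cap B(c,2\rho)$, and so $u(h_t(x))\in O_\eta$ for all $t$. By \eqref{E:meets} again, Proposition \ref{P:horizontal} applies to $u$. Let $v:W\to H^\eta$ be the resulting map.

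Choose a compact neighbourhood $B'\In V$ of $B$ and a compact neighbourhood $B''\In V$ of $B'$. Choose smooth basic functions $\chi_1,\chi_2:M\to[0,1]$, supported over compact subsets of $V$, such that $\chi_2=1$ over a neighbourhood of $B''$ and $\chi_1=1$ near $\supp\chi_2$. We deform $g$ in three steps.

\emph{Step 1.} Use the homotopy $x\mapsto k_{1-t\chi_1(x)}(g(x))$ on $W$, stationary outside $\supp\chi_1$. It is tame. It is foliated by Lemma \ref{L:homothety}, since $\chi_1$ is basic. By \eqref{E:near} it moves points by less than $\eta$. Its end agrees with $u$ near $\supp\chi_2$.

\emph{Step 2.} Near $\supp\chi_2$, continue with the homotopy $x\mapsto e(t\chi_2(x)v(x))$, stationary outside $\supp\chi_2$. It is foliated, because $v$, $e$ and the scalar multiplications of $H$ are foliated and $\chi_2$ is basic. It is tame by \eqref{E:v}. It moves points by less than $\eta$, because $\|v\|<\eta$. On the interior $S$ of $\{\chi_2=1\}$ its end is $e\circ v$, a transversely smooth map into $K$.

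\emph{Step 3.} Apply Lemma \ref{L:leafwise} to $e\circ v:S\to K$, with the closed set $\pi^{-1}(B')$ and its neighbourhood $\pi^{-1}(B'')$. This neighbourhood is closed in $M$ and contained in $S$, so the homotopy extends to $U$, stationary outside it. The extension is foliated, since every point moves inside a leaf. It is also tame as a homotopy in $N$, since $k_0$ is a smooth retraction onto $K$. It moves points by less than $\eta$, and its end is smooth at all points over $B'$.

The concatenation of the three steps is the required $\epsilon$-deformation.
\end{proof}

\subsection{Induction on dimension}
\label{SS:induction}

One cannot simply apply Lemma \ref{L:local} to the members of a cover one after another. The change made over one ball may be much larger than the tolerance $\delta$ of the next. Instead we first smooth the map near the boundaries of the balls, with a far smaller error, and afterwards inside them. The boundaries are chosen by the slicing argument from Szpilrajn's theorem in dimension theory \cite[Chapter VII]{HW}.

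Let $\Hm^k$ be the $k$-dimensional Hausdorff measure on $X$, so that $\Hm^0(Z)=0$ means $Z=\emptyset$. Since $\pi$ is $1$-Lipschitz and onto, $\Hm^{\dim M+1}(X)=0$. Moreover, for any $z\in X$ and $Z\In X$,
\begin{equation}
\label{E:slicing}
\Hm^{k+1}(Z)=0\quad\Longrightarrow\quad\Hm^k\bigl(Z\cap\{d(z,\cdot)=s\}\bigr)=0\ \text{ for almost every }s.
\end{equation}
Indeed, suppose $Z$ is covered by sets of diameters $d_j$. The $j$-th set meets $\{d(z,\cdot)=s\}$ only for $s$ in a closed interval $I_j$ of length $d_j$, and $\int\sum_{j:\,s\in I_j}d_j^k\,ds=\sum_jd_j^{k+1}$. Applying Fatou's lemma to a sequence of covers for which the right hand side tends to zero gives \eqref{E:slicing}.

\begin{proposition}
\label{P:induction}
Let $k\geq0$ be an integer. Let $Z$ be a closed subset of $Y$ with $\Hm^k(Z)=0$, and let $V\In Y$ be an open neighbourhood of $Z$. Let $\epsilon:Y\to(0,\infty)$ be continuous. Then every foliated map $f:U\to N$ has an $\epsilon$-deformation whose end is smooth over a neighbourhood of $Z$, and which is supported over a closed subset of $Y$ contained in $V$.
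\end{proposition}
\begin{proof}
For $k=0$ there is nothing to prove. Assume the statement for $k$, and let $\Hm^{k+1}(Z)=0$.

Apply Lemma \ref{L:local} to $f$ at each $z\in Z$, with the constant $\epsilon(z)/3$. The space $Y$ is locally compact and $\sigma$-compact, and the radius in that lemma can be taken arbitrarily small. So there are countably many balls $D_i=B(z_i,\rho_i)$, forming a locally finite family in $Y$, and numbers $\delta_i>0$, such that:
\begin{itemize}
\item The closed ball of radius $\rho_i$ about $z_i$ lies in $V$, and $\epsilon(z_i)/3<\epsilon/2$ on $D_i$.
\item The conclusion of Lemma \ref{L:local} holds for $D_i$, $\delta_i$ and the constant $\epsilon(z_i)/3$.
\item The balls $B(z_i,\rho_i/2)$ cover $Z$.
\end{itemize}
By \eqref{E:slicing} we can choose $s_i\in(\rho_i/2,\rho_i)$ so that
\[
Z'=\bigcup_i\bigl(Z\cap\{d(z_i,\cdot)=s_i\}\bigr)
\]
satisfies $\Hm^k(Z')=0$. By local finiteness, $Z'$ is closed in $Y$, and there is a continuous function $0<\epsilon'\leq\epsilon/2$ with $\epsilon'\leq\delta_i$ on $D_i$ for all $i$.

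By the inductive hypothesis, $f$ has an $\epsilon'$-deformation, supported over a closed subset of $Y$ contained in $V$, whose end $g$ is smooth over an open neighbourhood $V'$ of $Z'$. Define
\[
V_i=\{d(z_i,\cdot)<s_i\}\cap\bigcap_{j<i}\{d(z_j,\cdot)>s_j\},\qquad B_i=V_i\cap(Z\setminus V').
\]
The sets $V_i\In D_i$ are open and pairwise disjoint, and they cover $Z\setminus Z'$. Hence the $B_i$ cover $Z\setminus V'$. Since $Z\setminus V'$ misses $Z'$, the set $B_i$ does not change if the strict inequalities defining $V_i$ are replaced by weak ones. So $B_i$ is compact.

We have $d(g,f)<\delta_i$ over $D_i$. Lemma \ref{L:local} therefore gives an $(\epsilon/2)$-deformation of $g$, supported over a compact subset of $V_i$, whose end is smooth over a neighbourhood of $B_i$. These compact sets are disjoint and form a locally finite family. So the deformations can be performed simultaneously, and together they form an $(\epsilon/2)$-deformation of $g$. Its end is smooth over a neighbourhood of each $B_i$, and by tameness it is still smooth over $V'$. Hence it is smooth over a neighbourhood of $Z$. Concatenating with the deformation from $f$ to $g$ completes the induction.
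\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:approx}]
Regard $\epsilon$ as a function on $Y$. Let $V_0\In Y$ be an open neighbourhood of $\pi(A)$ over which $f$ is smooth. If no set $A$ is given, take $A$ and $V_0$ to be empty. Apply Proposition \ref{P:induction} with
\[
k=\dim M+1,\qquad Z=Y\setminus V_0,\qquad V=Y\setminus\pi(A).
\]
The resulting $\epsilon$-deformation is stationary near $A$. Its end is smooth over a neighbourhood of $Z$, and by tameness also over $V_0$. Hence it is smooth on $U$.
\end{proof}

We record for later use that the homotopy obtained in this proof is tame.

\subsection{Two examples}
\label{SS:examples}

\begin{example}
\label{Ex:basic}
Foliate $\R^2$ by the lines $\R\times\{s\}$, foliate $\R$ by points, and let $f(t,s)=|s|$. A foliated map $g$ with $|g(t,s)-f(t,s)|<e^{-t^2}$ everywhere must equal $f$. So Theorem \ref{MT:approx} fails if $\epsilon$ is not required to be basic.
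\end{example}

\begin{example}
\label{Ex:unbounded}
Fix an irrational number $\alpha$. Foliate $M=(\R/2\pi\Z)^2\times\R$, with coordinates $(\theta_1,\theta_2,s)$, by the lines of direction $(1,\alpha,0)$. Foliate $N=\C^2$ by the orbits of the isometric flow $(z_1,z_2)\mapsto(e^{it}z_1,e^{i\alpha t}z_2)$.

Let $\varphi:\R\to[0,\infty)$ be a smooth function which is positive exactly on the intervals $I_j=(\frac1{j+1},\frac1j)$, $j\geq1$. Choose $s_j\in I_j$ and positive integers $n_j$ with $n_j\varphi(s_j)\geq j$. Set
\[
f(\theta_1,\theta_2,s)=\varphi(s)\,(e^{in_j\theta_1},e^{in_j\theta_2})\qquad\text{for }s\in I_j,
\]
and $f=0$ for all other $s$. This map is continuous and foliated.

Let $w$ be a horizontal unit vector field tangent to the leaf closures $\{s=\text{const}\}$. On $\{s=s_j\}$ the vector $df(w)$ is horizontal and has length $n_j\varphi(s_j)\geq j$. So the transverse derivative of $f$ along the leaf closures is unbounded near $\{s=0\}$.

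Although the function $\varphi$, which describes the induced map on leaf closures, is smooth, one cannot smooth $f$ by a homotopy that moves each point inside a leaf closure. Indeed, let $g$ be the end of such a homotopy. On $\{s=s_j\}$ the first component of $g$ has modulus $\varphi(s_j)$ and winding number $n_j$ in $\theta_1$. If $g$ were $C^1$, we would have $\|\partial g/\partial\theta_1\|\geq j$ somewhere on $\{s=s_j\}$ for every $j$, which is impossible. This is why Step 1 in the proof of Lemma \ref{L:local} has to move points between leaf closures.
\end{example}

\section{Homotopy invariance}
\label{S:invariance}

Here we deduce Theorems \ref{MT:spaces} and \ref{MT:invariance}. Both proofs use the foliation of $M\times\R^k$ by the sets $L\times\{\zeta\}$, where $L$ is a leaf of $\F$ and $\zeta\in\R^k$. This is again a \srf\ of a complete manifold.

\subsection{Spaces of foliated maps}
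\label{SS:spaces}

\begin{corollary}
\label{C:homotopy}
Let $U\In M$ be open and saturated. If two smooth foliated maps $U\to N$ are foliated homotopic, then they are joined by a smooth foliated homotopy. If the given homotopy is proper, the smooth one can be chosen proper.
\end{corollary}
\begin{proof}
Reparametrize and extend the homotopy to a foliated map $U\times\R\to N$ which is independent of $t$ for $t\leq1/3$ and for $t\geq2/3$. Apply Theorem \ref{MT:approx} with $\epsilon=1$ and $A=U\times(\R\setminus(0,1))$, and restrict the resulting smooth map to $U\times[0,1]$. Since $N$ is complete, a continuous map within distance $1$ of a proper map is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:spaces}]
Let $k\geq0$, and let $D^k\In\R^k$ be the closed unit disc. Let $a:D^k\to\Fol^0(M,N)$ be continuous, and suppose that $a|_{\partial D^k}$ is a continuous map into $\Fol^\infty(M,N)$. It suffices to find a homotopy $a_t$ of $a$ whose restriction to $\partial D^k$ is a homotopy in $\Fol^\infty(M,N)$, and whose end $a_1$ is a continuous map into $\Fol^\infty(M,N)$.

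Extend $a$ to $\R^k$ by composing with the radial retraction onto $D^k$. Then $f(x,\zeta)=a(\zeta)(x)$ is a foliated map $M\times\R^k\to N$. Let $f_t$ be the tame homotopy given by the proof of Theorem \ref{MT:approx}, and put $a_t(\zeta)=f_t(\cdot,\zeta)$. Since $f_1$ is smooth, $a_1$ is continuous into $\Fol^\infty(M,N)$.

On $M\times\partial D^k$, all derivatives of $f$ with respect to $x$ exist and are continuous in $(x,\zeta)$. By Definition \ref{D:tame} and the chain rule, all derivatives of $f_t$ with respect to $x$ exist there and are continuous in $(t,x,\zeta)$. This says that $a_t|_{\partial D^k}$ is a homotopy in $\Fol^\infty(M,N)$.
\end{proof}

Another consequence concerns the saturated version of the transverse Lusternik--Schnirelmann category of \cite{CM}. This is the least number of saturated open sets $U$ covering $M$ such that each inclusion $U\to M$ is foliated homotopic to a map into a single leaf.

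\begin{corollary}
For a \srf\ of a complete manifold, continuous and smooth homotopies define the same saturated transverse category.
\end{corollary}
\begin{proof}
A continuous map $U\to M$ with image in a leaf $L$ is continuous as a map into the manifold $L$. So it is homotopic within $L$ to a smooth map. Now apply Corollary \ref{C:homotopy}.
\end{proof}

\subsection{The spectral sequence}
\label{SS:spectral}

For $0\leq p\leq n$, let $F^p\Omega^n(M)$ be the space of smooth $n$-forms which vanish whenever $n-p+1$ of their arguments are vertical. Put $F^p\Omega^n=\Omega^n$ for $p<0$, and $F^p\Omega^n=0$ for $p>n$. This is a decreasing filtration with $F^p\wedge F^{p'}\In F^{p+p'}$. Vertical vector fields span the vertical spaces and are closed under the Lie bracket, so Cartan's formula gives $dF^p\In F^p$.

The \emph{spectral sequence of $\F$} is the multiplicative spectral sequence of this filtration:
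\[
E_r^p(\F)=\frac{Z_r^p}{Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}},\qquad Z_r^p=\{\omega\in F^p: d\omega\in F^{p+r}\}.
\]
Here $E_r^{p,q}$ is the part of $E_r^p$ of degree $p+q$. For regular foliations this is the usual definition. The space $E_1^{p,0}$ consists of the $p$-forms $\omega$ with $i_\xi\omega=0$ and $i_\xi d\omega=0$ for all vertical $\xi$, that is, of the basic forms. Hence $E_2^{*,0}$ is the basic cohomology.

\begin{proof}[Proof of Theorem \ref{MT:invariance}]
Since leaves are weakly embedded, a smooth foliated map $g$ sends vertical vectors to vertical vectors. So $g^*$ preserves the filtrations and induces a homomorphism of multiplicative spectral sequences.

Let $G:M\times[0,1]\to N$ be a smooth foliated homotopy from $g_0$ to $g_1$. The operator
\[
Q\omega=\int_0^1(i_{\partial/\partial t}G^*\omega)|_{M\times\{t\}}\,dt
\]
satisfies $g_1^*-g_0^*=dQ+Qd$, and it maps $F^p$ into $F^{p-1}$. Let $\omega\in Z_2^p$. Then $Qd\omega\in F^{p+1}$ and $dQd\omega=(g_1^*-g_0^*)d\omega\in F^{p+2}$, so $Qd\omega\in Z_1^{p+1}$. Similarly, $Q\omega\in F^{p-1}$ and $dQ\omega=(g_1^*-g_0^*)\omega-Qd\omega\in F^p$, so $Q\omega\in Z_1^{p-1}$. Hence
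\[
g_1^*\omega-g_0^*\omega\in Z_1^{p+1}+dZ_1^{p-1}.
\]
Thus $g_0^*=g_1^*$ on $E_2$, and therefore on $E_r$ for all $r\geq2$.

Now let $f$ be any foliated map. By Theorem \ref{MT:approx} it is foliated homotopic to a smooth foliated map $g$. Define $f^*=g^*$ on $E_r$ for $r\geq2$. By Corollary \ref{C:homotopy} and the previous paragraph, $f^*$ depends only on the foliated homotopy class of $f$. In particular it is the usual pull-back when $f$ is smooth. A composition of smooth representatives is a smooth representative of the composition, so $f\mapsto f^*$ is functorial. Consequently, foliated homotopy equivalences induce isomorphisms.

Finally, suppose that $f$ is proper. Taking $\epsilon=1$ in Theorem \ref{MT:approx} makes the homotopy from $f$ to $g$ proper. Corollary \ref{C:homotopy} preserves properness, and for a proper smooth homotopy the operator $Q$ preserves compact supports. The same argument therefore applies to compactly supported forms.
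\end{proof}

\end{document}
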